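\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sym}{Sym}

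\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title{Higher F-injectivity beyond isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a variety of dense pre-$k$-$F$-injective type is pre-$k$-Du Bois, with no assumption on its singular locus. The converse follows from the ordinarity conjecture under a depth condition, which covers isolated singularities and local complete intersections, but we show that it is false in general. We also give a weaker condition on the inverse Cartier operator which characterises all pre-$k$-Du Bois singularities, modulo all large primes and unconditionally.
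\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

On a singular variety $X$ of characteristic zero, Hodge theory replaces the sheaf of $i$-forms by the Deligne--Du Bois complex $\DB^i_X$. Its zeroth cohomology is the sheaf $\Omega^i_{X,\eh}$ of eh-differentials, and the maps $\Omega^i_X\to\Omega^i_{X,\eh}\to\DB^i_X$ lead to several classes of mild singularities. In the terminology of \cite{SVV}:
\begin{quote}
$X$ is \emph{pre-$k$-Du Bois} if $\Omega^i_{X,\eh}\cong\DB^i_X$ for all $i\leq k$, and \emph{strict $k$-Du Bois} if $\Omega^i_X\cong\DB^i_X$ for all $i\leq k$.
\end{quote}
A normal variety is \emph{$k$-Du Bois} if $\DB^i_X$ is the sheaf $\Omega^{[i]}_X$ of reflexive forms for all $i\leq k$ and the singular locus has codimension at least $2k+1$.

Du Bois singularities, the case $\cO_X\cong\DB^0_X$, correspond to $F$-injective ones. Dense $F$-injective type implies Du Bois by Schwede \cite{Sch}, and the converse is equivalent to the weak ordinarity conjecture by Bhatt--Schwede--Takagi \cite{BST}. Kawakami and Witaszek proposed the following notion for higher $k$.

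\begin{definition}[{\cite[Definition 1.4]{KW24}}]\label{def:Finj}
An affine variety $X$ of dimension $d$ over a perfect field of positive characteristic is \emph{pre-$k$-$F$-injective} if, for all $i\leq k$, the Cartier operator $C\colon Z\Omega^i_{X,\eh}\to\Omega^i_{X,\eh}$ is surjective and
\[
C^{-1}\colon H^j_x(\Omega^i_{X,\eh})\to H^j_x\big(F_*\Omega^i_{X,\eh}/B\Omega^i_{X,\eh}\big)
\]
is injective for all closed points $x$ and all $j\leq d-i$.
\end{definition}

\noindent When $X$ is normal and $\Omega^i_X$ is reflexive for $i\leq k$, the same condition on reflexive forms is called \emph{$k$-$F$-injectivity} \cite[Definition 1.1]{KW24}.

For normal \emph{isolated} singularities, \cite[Theorem A and Subsections 3.5--3.6]{KW24} shows that dense pre-$k$-$F$-injective type implies pre-$k$-Du Bois, and that the ordinarity conjecture gives the converse. A sequel on non-isolated singularities is announced there; we are not aware that it has appeared. The analogous comparison for higher rational singularities is now known for all normal varieties \cite{KW26}, and $k$-$F$-injective hypersurfaces are studied in \cite{MW}.

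The goal of this article is to determine what happens when the singularities are not isolated. We use the ordinarity conjecture one level at a time.

\begin{conjecture}[$\mathrm{O}_k$]
Every smooth projective scheme $V$ over a field of characteristic zero, connected or not, has a Zariski-dense set of reductions $V_s$ such that $H^j(V_s,B\Omega^i_{V_s})=0$ for all $j$ and all $i\leq k+1$.
\end{conjecture}

Our first theorem extends that of Kawakami--Witaszek. Varieties are only assumed to be reduced.

\begin{theoremA}\label{thm:A}
Let $X$ be an affine variety of dimension $d$ over a field of characteristic zero and let $k\geq0$.
\begin{enumerate}
\item If $X$ has dense pre-$k$-$F$-injective type, then $X$ is pre-$k$-Du Bois.
\item Assume $(\mathrm{O}_k)$ and let $X$ be pre-$k$-Du Bois. Then $X$ has dense pre-$k$-$F$-injective type provided that, at all but finitely many closed points $x$,
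\begin{equation}\tag{$*$}\label{eq:depth}
\depth_x\Omega^i_{X,\eh}\geq d-i\qquad\text{for all }i<k.
\end{equation}
This proviso is automatic if $X$ is equidimensional and is a local complete intersection away from finitely many points.
\item If $X$ is normal and $\Omega^i_X$ is reflexive for all $i\leq k$, then \textup{(1)} and \textup{(2)} hold with ``strict $k$-Du Bois'' and ``$k$-$F$-injective'' in place of their pre-versions.
\end{enumerate}
\end{theoremA}

Condition \eqref{eq:depth} is empty when $k=0$, so one might expect it to be superfluous. In fact both hypotheses in (2) are needed.

\begin{theoremA}\label{thm:B}
\begin{enumerate}
\item For every $k\geq1$ there is a normal affine $k$-Du Bois variety over $\bQ$, of dimension $2k+4$ and singular along a smooth curve, whose reduction modulo $p$ fails to be pre-$1$-$F$-injective for every $p\gg0$.
\item For every $k\geq 0$, Conjecture $(\mathrm{O}_k)$ holds if and only if all normal affine pre-$k$-Du Bois varieties with isolated singularities have dense pre-$k$-$F$-injective type.
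\end{enumerate}
\end{theoremA}

For $k=1$ and normal $X$, condition \eqref{eq:depth} says that the non-Cohen--Macaulay locus is finite. By (1), a one-dimensional locus is already too large.

A characterisation that is unconditional and covers all varieties therefore calls for a different definition. We obtain one by keeping the rest of the de Rham complex in the target of $C^{-1}$.

\begin{definition}\label{def:Cinj}
A variety $X$ over a perfect field of positive characteristic is \emph{$k$-Cartier injective} if
\[
C^{-1}\colon H^j_x(\Omega^i_X)\to H^j_x\big(F_*\Omega^i_X/B\Omega^i_X\xrightarrow{d}F_*\Omega^{i+1}_X\xrightarrow{d}F_*\Omega^{i+2}_X\xrightarrow{d}\cdots\big)
\]
is injective for all $i\leq k$, all $j$ and all closed points $x$; the complex starts in degree zero. It is \emph{pre-$k$-Cartier injective} if $C\colon Z\Omega^i_{X,\eh}\to\Omega^i_{X,\eh}$ is surjective for $i\leq k$ and the same injectivity holds for eh-differentials.
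\end{definition}

\begin{theoremA}\label{thm:C}
Let $X$ be an affine variety of dimension $d$ over a field of characteristic zero and let $k\geq0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is pre-$k$-Du Bois;
\item[(b)] $X_s$ is pre-$k$-Cartier injective for all closed points $s$ in a dense open subset of the base of a model;
\item[(c)] $X_s$ is pre-$k$-Cartier injective for a Zariski-dense set of closed points $s$.
\end{enumerate}
In \textup{(c)} it suffices to test the degrees $j\leq d-i$. The equivalence of \textup{(a)}, \textup{(b)} and \textup{(c)}, with all degrees $j$, also holds for ``strict $k$-Du Bois'' and ``$k$-Cartier injective''.
\end{theoremA}

\subsection{An outline of the proofs}
The main step is to show that $F_*\Omega^\bullet\to F_*\DB^\bullet$ has an $\cO$-linear section modulo $p\gg0$ (Proposition \ref{prop:section}). For complex cohomology, such a splitting goes back to Bloom--Herrera \cite{BH}. We construct it as a map of complexes of finitely generated modules over the Weyl algebra, which allows us to reduce it modulo $p$. For a related use of $D$-modules in characteristic zero, see \cite{CDO}.

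Together with the Deligne--Illusie decomposition, the section shows that if $X$ is pre-$(k-1)$-Du Bois, then the map in Definition \ref{def:Cinj} for $i=k$ and the map from $k$-forms to $\DB^k$ factor through each other. So they have the same kernel on local cohomology. Theorems \ref{thm:C} and \ref{thm:A}(1) follow by a criterion in characteristic zero, proved in the appendix.

Theorem \ref{thm:A}(2) follows the global-to-local method of \cite{MS,BST,KW24}. For isolated singularities that method uses Akizuki--Nakano vanishing; here \eqref{eq:depth} confines the obstruction to the boundary of a compactification. The example in Theorem \ref{thm:B}(1) is a family of cones over a pencil whose Kodaira--Spencer map has a kernel that is not flat. The difference between this kernel and its flat part was studied for families of curves in \cite{GST,GT}.

\subsection{What remains open}
We prove no case of $(\mathrm{O}_k)$. Moreover, the example in Theorem \ref{thm:B}(1) is not claimed to be strict $k$-Du Bois, and we do not know whether \eqref{eq:depth} can be dropped from Theorem \ref{thm:A}(3).

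\section{Preliminaries}

\subsection{Notation and terminology}\label{ss:notation}
\begin{itemize}
\item A \emph{variety} is a reduced separated scheme of finite type over a field; normal varieties are irreducible. The letter $K$ denotes a field of characteristic zero, and $F$ the absolute Frobenius. We write $H^j$ for hypercohomology too.
\item We write $\bD$ for Grothendieck duality. By local duality, a map $\cF\to\cG$ in $D^b_{\rm coh}(X)$ is injective on $H^j_x$ at a closed point $x$ if and only if $\cH^{-j}\bD\cG\to\cH^{-j}\bD\cF$ is surjective at $x$.
\item Data over $K$ are spread out over a finitely generated subring $A\subseteq K$, which we may enlarge and assume smooth over $\bZ$. The fibre over a closed point $s\in\Spec A$ is denoted $X_s$, and $\kappa(s)$ is the residue field, of characteristic $p$. \emph{General $s$} means all closed points of a dense open set. \emph{Dense type} refers to a Zariski-dense set of closed points. Neither notion depends on the model.
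\item By generic freeness, for finitely many given coherent data, restriction to general $s$ commutes with proper direct images, duals, cohomology sheaves, kernels and cokernels. In particular, a map is injective on $H^j_x$ for all closed $x$ if and only if this holds for general $s$, if and only if it holds for a dense set of $s$ (see \cite[Subsection 2.4]{KW26}).
\end{itemize}

\subsection{Deligne--Du Bois complexes}\label{ss:DB}
Let $X$ be a variety over $K$. We fix a \emph{hyperresolution} $\epsilon\colon Y_\bullet\to X$, meaning the semi-simplicial scheme attached to a cubical hyperresolution \cite{GNPP}. It is assembled from finitely many abstract blow-up squares. Its finitely many terms are smooth, projective over $X$, and of dimension at most $\dim X$. Then $\DB^\bullet_X=R\epsilon_*\Omega^\bullet_{Y_\bullet}$ and $\DB^i_X=R\epsilon_*\Omega^i_{Y_\bullet}$. We write $\DB^\bullet_s$ and $\DB^i_s$ for the complexes defined in the same way by $Y_{\bullet,s}\to X_s$.

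The squares remain abstract blow-up squares for general $s$. On a smooth scheme over a perfect field, eh-differentials are ordinary differentials \cite[Theorem 1.1]{HKK}. So descent gives
\[
\Omega^i_{X,\eh}=\cH^0(\DB^i_X)\qquad\text{and}\qquad\Omega^i_{X_s,\eh}=\cH^0(\DB^i_s),
\]
and the second sheaf is the reduction of the first for general $s$.

Over $\bC$ we use the following facts from \cite{GNPP} and \cite[Section 7.3]{PS}.
\begin{enumerate}
\item[(D1)] The analytification of $\DB^\bullet_X$ is $R\epsilon_*\bC_{Y_\bullet}\cong\bC_X$.
\item[(D2)] If $X$ is projective, then $H^j(X^{\rm an},\bC)\to H^j(X,\DB^{\leq k}_X)$ is surjective, where $\DB^{\leq k}_X=R\epsilon_*\Omega^{\leq k}_{Y_\bullet}$.
\item[(D3)] $\cH^j(\DB^i_X)=0$ for $i+j>\dim X$.
\end{enumerate}

Now let $X\subseteq\bP^n$ be locally closed and let $H\subseteq X$ be a general hypersurface section of degree $e$. By Bertini, $H$ is reduced and $H_\bullet=Y_\bullet\times_XH$ consists of smooth divisors; it computes $\DB^i_H$. Put $\DB^i_{X,H}=R\epsilon_*\ker(\Omega^i_{Y_\bullet}\to\Omega^i_{H_\bullet})$. The conormal sequence gives exact triangles
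\begin{gather}
\DB^{i-1}_H(-e)\to\DB^i_X|_H\to\DB^i_H\xrightarrow{+1},\label{eq:T1}\\
\DB^i_X(-e)\to\DB^i_{X,H}\to\DB^{i-1}_H(-e)\xrightarrow{+1}.\label{eq:T2}
\end{gather}
Here $|_H$ is derived restriction. For finitely many complexes fixed in advance it commutes with taking cohomology sheaves, since $H$ avoids their associated points.

\subsection{Cartier operators}\label{ss:Cartier}
On a variety in characteristic $p$, let $B\Omega^i\subseteq Z\Omega^i\subseteq F_*\Omega^i$ be the exact and the closed K\"ahler forms, and put $G\Omega^i=F_*\Omega^i/B\Omega^i$. The inverse Cartier operator $C^{-1}\colon\Omega^i\to Z\Omega^i/B\Omega^i$ is the multiplicative map given by $a\mapsto a^p$ and $da\mapsto a^{p-1}da$. It commutes with pullback. On a smooth variety $Y$ it is bijective, its inverse defines $C$, and we have an exact sequence
\begin{equation}\label{eq:G}
0\to\Omega^i_Y\xrightarrow{C^{-1}}G\Omega^i_Y\xrightarrow{d}B\Omega^{i+1}_Y\to0.
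\end{equation}

A section of $\Omega^i_{X_s,\eh}$ is a form on $Y_{0,s}$ whose two pullbacks to $Y_{1,s}$ agree. The operators $d$ and $C$ on eh-differentials are restricted from $Y_{0,s}$, and $Z\Omega^i_{X_s,\eh}=\ker d$, $B\Omega^i_{X_s,\eh}=\ker C$. As before, $G\Omega^i_{X_s,\eh}=F_*\Omega^i_{X_s,\eh}/B\Omega^i_{X_s,\eh}$.

We need the theorem of Deligne--Illusie \cite{DI} for a diagram of schemes (compare \cite[Section 4]{Ara}). We recall their argument in a functorial form.

\begin{lemma}\label{lem:DI}
For general $s$ and every $i$, the map
\[
\underline C^{-1}\colon\DB^i_s\to\underline\bG^i\coloneqq R\epsilon_*\big(\tau^{\geq i}F_*\Omega^\bullet_{Y_{\bullet,s}}\big)[i]
\]
induced by $C^{-1}$ has a left inverse in $D(X_s)$.
\end{lemma}

\begin{proof}
We may assume $p>\dim X$. As $A$ is smooth over $\bZ$, the diagram $Y_{\bullet,s}$ lifts to $W_2(\kappa(s))$. A local lift $\phi$ of Frobenius gives a map $\zeta_\phi=\phi^*/p\colon\Omega^1\to Z\Omega^1$ which lifts $C^{-1}$. To $\phi$ we attach the module $\cE_\phi=F_*\cO\oplus\Omega^1$ and the map
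\[
\cE_\phi\to Z\Omega^1,\qquad(g,\omega)\mapsto dg+\zeta_\phi(\omega).
\]
Let $f$ be a morphism of the lifted diagram, possibly an identity, and let $\phi,\phi'$ be local lifts on its source and target. The derivation $(f^*\phi'^*-\phi^*f^*)/p$ defines a linear map $h\colon\Omega^1\to f_*F_*\cO$ such that $dh=f^*\zeta_{\phi'}-\zeta_\phi f^*$. The maps
\[
\cE_{\phi'}\to f_*\cE_\phi,\qquad(g,\omega)\mapsto(f^*g+h(\omega),f^*\omega)
\]
are therefore compatible with the maps to $Z\Omega^1$. They respect composition because the derivations telescope. So they glue to a module $\cE$ on $Y_{\bullet,s}$.

The complex $\cC=[F_*\cO\to\cE]$, in degrees $0$ and $1$, maps quasi-isomorphically to $\Omega^1[-1]$ and also maps to $F_*\Omega^\bullet$. It is locally free on each term of the diagram. For $a<p$, antisymmetrisation and the wedge product give
\[
\Omega^a[-a]\to(\Omega^1)^{\otimes a}[-a]\xleftarrow{\ \sim\ }\cC^{\otimes a}\to F_*\Omega^\bullet,
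\]
which induces $C^{-1}$ on $\cH^a$. Hence $\tau^{\geq i}F_*\Omega^\bullet\cong\bigoplus_{a\geq i}\Omega^a[-a]$ in the derived category of $\cO$-modules on $Y_{\bullet,s}$. Now apply $R\epsilon_*$.
\end{proof}

\section{Higher Du Bois singularities and their reductions}

The following notation is in force for the whole section.

\begin{setting}
Let $X\subseteq P=\bA^n_K$ be a closed subvariety of dimension $d$. We let $\cA^\bullet$ stand either for $\Omega^\bullet$ (the \emph{K\"ahler case}) or for $\Omega^\bullet_{\eh}$ (the \emph{eh case}). The natural maps, and their reductions, are denoted by
\[
\Omega^\bullet_P\xrightarrow{u}\cA^\bullet_X\xrightarrow{\rho}\DB^\bullet_X
\qquad\text{and}\qquad\iota\colon\cA^i_X\to\DB^i_X.
\]
We write $\bG^i=[G\cA^i_{X_s}\to F_*\cA^{i+1}_{X_s}\to\cdots]$ for the complex in Definition \ref{def:Cinj}.
\end{setting}

\subsection{Splitting the de Rham complex}

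\begin{proposition}\label{prop:section}
For general $s$ there is a map $\sigma\colon F_*\DB^\bullet_s\to F_*\cA^\bullet_{X_s}$ in $D(P_s)$ such that $\rho\sigma=\mathrm{id}$ and $\sigma\rho u=u$.
\end{proposition}

\begin{proof}
Let $R=A[x_1,\dots,x_n]$ and let $D=R\langle\partial_1,\dots,\partial_n\rangle$ be the Weyl algebra over $A$. It is Noetherian, and free over $R$. A dg module $\cC$ over $\Omega^\bullet_{R/A}$ gives a complex of right $D$-modules $\cC\otimes_RD$, with differential
\[
c\otimes\theta\mapsto dc\otimes\theta+\sum_a(dx_a\wedge c)\otimes\partial_a\theta.
\]
Apply this to $\Omega^\bullet_{R/A}$, to the global sections of the model of $\cA^\bullet_X$, and to the total alternating \v{C}ech complex of $\Omega^\bullet_{Y_\bullet/A}$ for finite affine covers compatible with the face maps. After localising $A$, these three dg modules are bounded with $A$-flat terms. We obtain complexes of right $D$-modules
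\[
M_P\xrightarrow{u}M_X\xrightarrow{\rho}M_Y.
\]
Filtering by the degree of forms shows that $M_X$ and $M_Y$ are finite iterated extensions of shifts of modules $\cF\otimes_RD$, with $\cF$ coherent on the model of $X$. In particular all three complexes have finitely generated cohomology. Put $N=\Cone(\rho u)$.

\begin{claim}
After tensoring with the fraction field of $A$, we have $R\Hom_D(N,M_X)=0$ and $R\Hom_D(N,M_Y)=0$.
\end{claim}

\begin{proof}[Proof of the claim]
We may extend scalars to $\bC$. Then $N$ is perfect, and with $N^*=R\Hom_D(N,D)$ we have
\[
R\Hom_D(N,\cF\otimes_RD)\cong\cF\otimes^L_RN^*.
\]
It suffices to show that this vanishes when $\cF$ is coherent on $X$.

The complex $M_P$ is a shift of $\omega_P$. The complex $M_Y$ is an iterated extension of shifts of the $D$-module direct images of $\omega_{Y_a}$ under the proper maps $Y_a\to P$. So $N$ has regular holonomic cohomology. By GAGA and (D1), the analytic de Rham functor $-\otimes^L_D\cO_P^{\rm an}$ takes $\rho u$ to the restriction $\bC_P\to\bC_X$. Hence it takes $N$ to $j_!\bC[1]$, where $j\colon P\setminus X\to P$ is the inclusion. By the Riemann--Hilbert correspondence \cite[Chapter 7]{HTT}, $N$ is a shift of $j_!\omega_{P\setminus X}$, and so its dual $N^*$ is a shift of $Rj_*\cO_{P\setminus X}$. Finally $\cF\otimes^LRj_*\cO_{P\setminus X}=Rj_*j^*\cF=0$.
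\end{proof}

Over the fraction field, every map from $M_P$ to $M_X$ or to $M_Y$ thus extends uniquely along $\rho u$. Let $\sigma\colon M_Y\to M_X$ extend $u$. Both $\rho\sigma$ and the identity extend $\rho u$, so they agree. Morphisms in the bounded derived category of finitely generated $D$-modules commute with localisation in $A$. Hence $\sigma$ and the two identities are defined over $A$ after inverting one more element.

The action of $D$ on $R_s=\kappa(s)[x_1,\dots,x_n]$ commutes with multiplication by $p$-th powers. So $-\otimes^L_DR_s$ is a functor to the derived category of $R_s$-modules, where $R_s$ acts through Frobenius. If $\cC$ is bounded with $A$-flat terms, this functor can be computed termwise on $\cC\otimes_RD$, and by the Leibniz rule the result is $F_*(\cC\otimes_A\kappa(s))$. Applying it to $\sigma$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:factor}
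Let $i\geq0$ and suppose that $X$ is pre-$(i-1)$-Du Bois \textup{(}no condition if $i=0$\textup{)}. For general $s$ the following hold.
\begin{enumerate}
\item The map $C\colon Z\Omega^i_{X_s,\eh}\to\Omega^i_{X_s,\eh}$ is surjective, with kernel $d\Omega^{i-1}_{X_s,\eh}$.
\item In both the K\"ahler and the eh case, the maps
\[
\iota\colon\cA^i_{X_s}\to\DB^i_s\qquad\text{and}\qquad C^{-1}\colon\cA^i_{X_s}\to\bG^i
\]
factor through each other in $D(P_s)$. In particular they have the same kernel on $H^j_x$ for all $j$ and all closed points $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
For general $s$ and $a<i$, the complex $\DB^a_s$ is a sheaf. By the Cartier isomorphism, $R\epsilon_*\tau^{<i}F_*\Omega^\bullet_{Y_{\bullet,s}}$ is an iterated extension of the $\DB^a_s[-a]$ with $a<i$, so it lies in degrees $<i$. Since $\underline\bG^i[-i]$ lies in degrees $\geq i$, we get
\[
\underline\bG^i=(\tau^{\geq i}F_*\DB^\bullet_s)[i].
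\]
In particular $C$ identifies $\cH^i(F_*\DB^\bullet_s)=\cH^0(\underline\bG^i)$ with $\Omega^i_{X_s,\eh}$.

In the eh case, $\Cone(\rho)$ is an iterated extension of the complexes $F_*(\tau^{>0}\DB^a_s)[-a]$ with $a\geq i$. It lies in degrees $>i$, so $\cH^i(\rho)$ is bijective. Thus $C$ induces a bijection $\cH^i(F_*\Omega^\bullet_{X_s,\eh})\to\Omega^i_{X_s,\eh}$, which is (1).

It follows that $\bG^i=(\tau^{\geq i}F_*\cA^\bullet_{X_s})[i]$ in both cases. By truncation we obtain $\rho\colon\bG^i\to\underline\bG^i$ and $\sigma\colon\underline\bG^i\to\bG^i$. A map from a sheaf to a complex in non-negative degrees is determined by its effect on $\cH^0$. So functoriality of the Cartier operator gives
\[
\rho\circ C^{-1}=\underline C^{-1}\circ\iota.
\]
By Lemma \ref{lem:DI}, $\iota$ therefore factors through $C^{-1}$.

For the other factorisation it is enough to prove $\sigma\rho C^{-1}=C^{-1}$, since then $C^{-1}=\sigma\underline C^{-1}\iota$. Again we check this on $\cH^0$. In the eh case it holds because $\cH^i(\rho)$ is bijective and $\rho\sigma=\mathrm{id}$. In the K\"ahler case $\Omega^i_{P_s}\to\Omega^i_{X_s}$ is surjective, so the image of $C^{-1}$ in $\cH^i(F_*\Omega^\bullet_{X_s})$ lies in the image of $\cH^i(u)$. There $\sigma\rho$ is the identity, because $\sigma\rho u=u$.
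\end{proof}

\subsection{From positive characteristic to characteristic zero}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We treat both cases together. Assume (a). For $i\leq k$ and general $s$, the map $\iota\colon\cA^i_{X_s}\to\DB^i_s$ is an isomorphism, so Proposition \ref{prop:factor} gives (b). Clearly (b) implies (c).

Assume (c), in the eh case only for $j\leq d-i$. We show by induction on $i\leq k$ that $\cA^i_X\cong\DB^i_X$. By the inductive hypothesis Proposition \ref{prop:factor} applies. Hence, for a dense set of $s$, the map $H^j_x(\cA^i_{X_s})\to H^j_x(\DB^i_s)$ is injective for all closed $x$ and all $j$ in the given range. By Subsection \ref{ss:notation} the same holds over $K$. Proposition \ref{prop:criterion} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
The map in Definition \ref{def:Finj} is induced by the composition $\Omega^i_{X_s,\eh}\to\bG^i\to G\Omega^i_{X_s,\eh}$, whose second arrow is the projection onto the first term. If the composition is injective on $H^j_x$, so is the first arrow. Now apply Theorem \ref{thm:C} with $j\leq d-i$.
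\end{proof}

\subsection{From characteristic zero to positive characteristic}
Let $\oX\subseteq\bP^n$ be the closure of $X$, and let $z$ be the coordinate with $X=\oX\cap\{z\neq0\}$. We take $Y_\bullet$ to be the restriction of a hyperresolution $\oY_\bullet\to\oX$. Nothing is assumed about the singularities of $\oX$ along $z=0$.

\begin{lemma}\label{lem:generate}
Suppose that $X$ is pre-$k$-Du Bois and satisfies \eqref{eq:depth} outside a finite set $\Sigma$. There is $e>0$ such that, for a general hypersurface section $H\subseteq\oX$ of degree $e$, all $i\leq k$ and all $j\leq d-i$, the sheaf $\cH^{-j}\bD\DB^i_{\oX,H}$ is generated over $X\setminus H$ by the image of $H^{-j}(\oX,\bD\DB^i_{\oX,H})$.
\end{lemma}

\begin{proof}
Put $\cK^a=\bD\DB^a_{\oX}$ and $\cN^{a,b}=\cH^{-b}\cK^a$. If $a<k$ and $a+b<d$, then $\cN^{a,b}$ is supported on $\Sigma\cup\{z=0\}$ by local duality. Choose $c$ such that $z^c$ kills these sheaves away from $\Sigma$. Choose $l_0>0$ such that all $\cN^{a,b}(l)$ with $l\geq l_0$ are globally generated and have no higher cohomology. Set $e=l_0+ck$, take $H$ general, and put $\cK^a_H=\bD\DB^a_H$. Note that $H$ misses $\Sigma$.

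We claim that
\begin{equation}\label{eq:kill}
z^{c(a+1)}\text{ kills }\bigoplus_{l\geq l_0}H^{-b}(\oX,\cK^a_H(l))\quad\text{if }a<k\text{ and }a+b\leq d-2.
\end{equation}
This is trivial for $a=-1$. The dual of \eqref{eq:T1} is the triangle $\cK^a_H\to\cK^a(e)|_H[-1]\to\cK^{a-1}_H(e)$. For $l\geq l_0$, the cohomology sheaves of $\cK^a(e+l)|_H$ have no higher cohomology, by the choice of $l_0$. So there are exact sequences, compatible with multiplication by $z$,
\[
H^{-b-1}(\oX,\cK^{a-1}_H(e+l))\to H^{-b}(\oX,\cK^a_H(l))\to H^0(\oX,\cN^{a,b+1}(e+l)|_H).
\]
The right term is killed by $z^c$, as $a+b+1<d$. The left term is killed by $z^{ca}$ by induction on $a$. This proves \eqref{eq:kill}.

The dual of \eqref{eq:T2} is a triangle
\[
\bD\DB^i_{\oX,H}\to\cK^i(e)\xrightarrow{\beta(e)}\cK^{i-1}_H(e)[1]
\]
for a map $\beta\colon\cK^i\to\cK^{i-1}_H[1]$. Let $\xi\in H^{-j}(\oX,\cK^i(l_0))=H^0(\oX,\cN^{i,j}(l_0))$. By \eqref{eq:kill} with $(a,b)=(i-1,j-1)$, we have $\beta(z^{ck}\xi)=z^{ck}\beta(\xi)=0$. So $z^{ck}\xi$ lifts to $H^{-j}(\oX,\bD\DB^i_{\oX,H})$. The sections $z^{ck}\xi$ generate $\cN^{i,j}(e)$ over $X$, and the first map of the triangle is an isomorphism away from $H$. The lemma follows.
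\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Choose $d+1$ sections $H$ as in Lemma \ref{lem:generate} with empty intersection. Apply $(\mathrm{O}_k)$ to the disjoint union of all the $\oY_a$ and all the divisors $H_a\subseteq\oY_a$. Let $s$ be a general member of the resulting dense set; the conclusion of the lemma then holds for the reductions. We work over $\kappa(s)$ and drop $s$ from the notation. Fix $i\leq k$, $j\leq d-i$ and one of the sections $H$.

Let $\underline G^i_{\oX,H}$ be the cocone of $R\epsilon_*G\Omega^i_{\oY_\bullet}\to R\epsilon_*G\Omega^i_{H_\bullet}$. By \eqref{eq:G} and the choice of $s$, the map
\[
C^{-1}\colon\DB^i_{\oX,H}\to\underline G^i_{\oX,H}
\]
is bijective on global cohomology. By Serre duality, so is its dual. Hence the image of $\cH^{-j}\bD\underline G^i_{\oX,H}\to\cH^{-j}\bD\DB^i_{\oX,H}$ contains the generators from Lemma \ref{lem:generate}, and this map is surjective over $X\setminus H$. These open sets cover $X$. So local duality shows that
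\[
H^j_x(\Omega^i_{X,\eh})=H^j_x(R\epsilon_*\Omega^i_{Y_\bullet})\to H^j_x(R\epsilon_*G\Omega^i_{Y_\bullet})
\]
is injective for every closed point $x\in X$. The Cartier operator on $Z\Omega^i_{X,\eh}$ is surjective by Proposition \ref{prop:factor}(1), and the displayed map factors through $H^j_x(G\Omega^i_{X,\eh})$. Thus the reduction is pre-$k$-$F$-injective.

For the last assertion, a local complete intersection of pure dimension $d$ in characteristic zero satisfies $\depth_x\DB^i_X\geq d-i$ for all $i$ and all closed points $x$ \cite[Corollary 12.6]{MP}. When $X$ is pre-$k$-Du Bois, this gives \eqref{eq:depth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
The sheaves $\Omega^i_{X,\eh}$ are torsion-free \cite[Proposition 4.2]{HJ}, so there are maps $\Omega^i_X\to\Omega^i_{X,\eh}\hookrightarrow\Omega^{[i]}_X$. By assumption they are bijective for $i\leq k$. Hence $X$ is pre-$k$-Du Bois if and only if it is strict $k$-Du Bois. For general $s$ these bijections persist and $\Omega^{k+1}_{X_s,\eh}$ remains torsion-free. The kernels of $d$, and then those of $C$, therefore agree on eh-forms and reflexive forms of degree at most $k$. So $X_s$ is pre-$k$-$F$-injective if and only if it is $k$-$F$-injective.
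\end{proof}

\section{Cones and the necessity of the hypotheses}

Both parts of Theorem \ref{thm:B} use one construction.

\begin{construction}\label{cons}
Let $T$ be a smooth connected affine variety over $K$, and let $f\colon V\to T$ be smooth and projective with geometrically connected fibres. Choose a very ample line bundle $L$ such that $H^j(V,\Omega^a_V\otimes L^l)=0$ for all $a$ and all $j,l>0$. For $r\geq2$, set
\[
E=\Spec_V\Sym(L^{\oplus r})\qquad\text{and}\qquad X=\Spec H^0(E,\cO_E).
\]
Then $X$ is the relative cone over $(V\times\bP^{r-1},L\boxtimes\cO(1))$. It is normal, of dimension $\dim V+r$. The projective map $\pi\colon E\to X$ contracts the zero section $V$ onto the locus of vertices $T$, and identifies $U=E\setminus V$ with $X\setminus T$.
\end{construction}

\begin{lemma}\label{lem:cone}
In Construction \ref{cons} the following hold.
\begin{enumerate}
\item $X$ is pre-$k$-Du Bois for every $k$.
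\item If $H^0(V,\Omega^i_V)=H^0(T,\Omega^i_T)$, then $\Omega^i_{X,\eh}=\Omega^{[i]}_X$.
\item For general $s$ and $1\leq b<r$, the kernel of $C^{-1}\colon H^b(V_s,\Omega^i_{V_s})\to H^b(V_s,G\Omega^i_{V_s})$ embeds $\cO(T_s)$-linearly into the kernel of
\[
C^{-1}\colon H^{b+1}_{T_s}(\Omega^i_{X_s,\eh})\to H^{b+1}_{T_s}(G\Omega^i_{X_s,\eh}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The direct image of $\Omega^i_E$ on $V$ is graded by the scaling action. Its part of weight zero is $\Omega^i_V$, and its part of weight $l>0$ is filtered by direct sums of sheaves $\Omega^a_V\otimes L^l$. Hence the restriction $H^j(E,\Omega^i_E)\to H^j(V,\Omega^i_V)$ is bijective for $j>0$ and surjective for $j=0$. The blow-up triangle
\[
\DB^i_X\to R\pi_*\Omega^i_E\oplus\Omega^i_T\to Rf_*\Omega^i_V\xrightarrow{+1}
\]
gives (1). Under the hypothesis of (2) it also gives $\Omega^i_{X,\eh}=\pi_*\Omega^i_E$. This sheaf is reflexive because $V$ has codimension $r\geq2$ in $E$.

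For (3), the pullback $H^b(V_s,\Omega^i)\to H^b(E_s,\Omega^i)$ is split by the zero section. The restriction to $U_s$ is injective on $H^b$ because $b<r$. As $X_s$ is affine and $b\geq1$, we have $H^b(U_s,-)=H^{b+1}_{T_s}(-)$ on coherent sheaves. All these maps commute with $C^{-1}$, which is defined on $X_s$ by Proposition \ref{prop:factor}(1).
\end{proof}

\subsection{A counterexample along a curve}
Fix $m\geq2$ and put $\delta=m+3$. Consider the form
\[
g=x^\delta+\delta xz^{\delta-1}+tz^\delta+y_1^\delta+\dots+y_m^\delta.
\]
Its partial derivatives in $x,z,y_1,\dots,y_m$ generate the ideal
\[
J=(x^{\delta-1}+z^{\delta-1},\ z^{\delta-2}\ell,\ y_1^{\delta-1},\dots,y_m^{\delta-1}),\qquad\ell=(\delta-1)x+tz.
\]
Let $T\subseteq\bA^1_\bQ$ be the open set where $(-t)^{\delta-1}+(\delta-1)^{\delta-1}\neq0$. Then $V=\{g=0\}\subseteq\bP^{m+1}\times T$ is a smooth family of hypersurfaces of dimension $m$. In particular
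\begin{equation}\label{eq:noforms}
H^0(V,\Omega^a_{V/T})=0\qquad\text{for }0<a<m,
\end{equation}
and the same holds modulo $p\gg0$.

In the next lemma, $V_\eta$ is the generic fibre of the reduction of $V\to T$ modulo $p$, a hypersurface over $\Lambda=\mathbb F_p(t)$. Differentials are taken over $\mathbb F_p$, so $\Omega^1$ has rank $m+1$.

\begin{lemma}\label{lem:pencil}
For $p\gg0$, the map $C^{-1}\colon H^m(V_\eta,\Omega^1)\to H^m(V_\eta,G\Omega^1)$ is not injective.
\end{lemma}

\begin{proof}
Let $W=H^0(V_\eta,\Omega^m)$ and let $W_0\subseteq W$ be the $\Lambda^p$-subspace of closed forms. Duality with values in $\Omega^{m+1}\cong\omega_{V_\eta/\Lambda}$ takes $\Omega^1$ to $\Omega^m$. It takes $d\colon F_*\cO\to F_*\Omega^1$ to $\pm d\colon F_*\Omega^m\to F_*\Omega^{m+1}$, and hence $G\Omega^1$ to $Z\Omega^m$ (see \cite[Subsection 2.3.4]{KW24}). By Serre duality, the source and the target in the lemma have dimensions $\dim_\Lambda W$ and $\dim_{\Lambda^p}W_0$ over $\Lambda$. So it suffices to show that
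\[
\mu\colon\Lambda\otimes_{\Lambda^p}W_0\to W
\]
is injective but not surjective.

Wedging with $dt$ is injective on $W$, by \eqref{eq:noforms} for $a=m-1$. Take a shortest non-trivial relation $\sum\lambda_a\omega_a=0$ over $\Lambda$ among $\Lambda^p$-independent closed forms, with $\lambda_1=1$. Differentiating gives the shorter relation $\sum\lambda_a'\omega_a=0$. Thus all $\lambda_a$ lie in $\Lambda^p$, a contradiction. So $\mu$ is injective.

Every $\omega$ in the image of $\mu$ satisfies $d\omega\in dt\wedge W$. We exhibit a form that does not. On the chart $z=1$, the function $t$ is a polynomial in $x,y_1,\dots,y_m$, and these are coordinates on the total space. Put
\[
\nu=dx\wedge dy_1\wedge\dots\wedge dy_m,
\]
and let $\omega$ be the contraction of $\nu$ with $x\partial_x+\sum y_a\partial_{y_a}$. Then $d\omega=(m+1)\nu$.

We check that $\omega\in W$. In the coordinates $z,y_1,\dots,y_m$ of the chart $x=1$ we have
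\[
\omega=\pm z^{-m-1}dy_1\wedge\dots\wedge dy_m\qquad\text{and}\qquad1+\sum y_a^\delta=-z^{\delta-1}(\delta+tz).
\]
So $\sum y_a^{\delta-1}dy_a$ is divisible by $z^{\delta-2}=z^{m+1}$. At each point with $z=0$ some $y_a$ is a unit, and therefore $\omega$ is regular there. The remaining locus $x=z=0$ has codimension two.

Suppose that $\nu=dt\wedge\omega'$ with $\omega'\in W$. Write $\omega'$ as the contraction of $\nu$ with a rational vector field $v$; then $v(t)=1$. The form $\nu$ has no zeros or poles on the chart $z=1$, the divisor $\{z=0\}$ is integral, and $\omega_{V_\eta/\Lambda}\cong\cO(1)$. So the divisor of $\nu$ is $\{z=0\}$, and $zv$ is a regular vector field with values in $\cO(1)$. By the Euler sequence and $H^1(V_\eta,\cO(1))=0$, it is induced by
\[
z\partial_t+q_x\partial_x+q_z\partial_z+\sum q_a\partial_{y_a}
\]
for some quadratic forms $q_x,q_z,q_a$ over $\Lambda$. This field is tangent to $\{g=0\}$, and $g\in J$. Hence $z\partial_tg=z^{\delta+1}$ lies in $J$. Setting all $y_a=0$ and cancelling $z^{\delta-2}$, which is coprime to $x^{\delta-1}+z^{\delta-1}$, we get $z^3\in(x^{\delta-1}+z^{\delta-1},\ell)$. Since $\delta-1>3$, this forces $\ell\mid z^3$, which is false. So $d\omega\notin dt\wedge W$, and $\mu$ is not surjective.
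\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Apply Construction \ref{cons} to the family above with $m=k+1$ and $r=k+2$. Then $\dim X=2k+4$. As $\pi$ is a small contraction, the singular locus is $T$, of codimension $2k+3$. By \eqref{eq:noforms} we have $H^0(V,\Omega^i_V)=H^0(T,\Omega^i_T)$ for $i\leq k$. So $X$ is $k$-Du Bois by Lemma \ref{lem:cone}(1) and (2).

Let $s$ be general and let $\eta$ be the generic point of $T_s\subseteq X_s$. By Lemma \ref{lem:pencil}, and Lemma \ref{lem:cone}(3) localised at $\eta$, the map
\[
C^{-1}\colon H^{m+1}_\eta(\Omega^1_{X_s,\eh})\to H^{m+1}_\eta(G\Omega^1_{X_s,\eh})
\]
is not injective. Since $\dim T_s=1$, local duality at $\eta$ shows that the cokernel of
\[
\cH^{-m-2}\bD(G\Omega^1_{X_s,\eh})\to\cH^{-m-2}\bD(\Omega^1_{X_s,\eh})
\]
is non-zero at $\eta$, hence at every closed point $x\in T_s$. So $C^{-1}$ is not injective on $H^{m+2}_x(\Omega^1_{X_s,\eh})$. As $m+2=k+3\leq\dim X-1$, the variety $X_s$ is not pre-$1$-$F$-injective.
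\end{proof}

\subsection{Recovering ordinarity}
For $k=0$, compare the following with \cite[Theorem B]{BST}.

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
One implication is a case of Theorem \ref{thm:A}(2). For the other, let $V'$ be a smooth projective scheme. We may assume that $K$ is algebraically closed. Let $V$ be the product of the connected components of $V'$, and let $n=\dim V$. Apply Construction \ref{cons} with $T=\Spec K$ and $r=n+k+2$.

By Lemma \ref{lem:cone}(1) and the hypothesis, $X_s$ is pre-$k$-$F$-injective for a dense set of $s$. For a general such $s$, Lemma \ref{lem:cone}(3) shows that
\[
C^{-1}\colon H^b(V_s,\Omega^i)\to H^b(V_s,G\Omega^i)
\]
is injective for $i\leq k$ and $1\leq b\leq n$. It is injective for $b=0$ by \eqref{eq:G}. Each component of $V'$ is a retract of $V$, so the same maps are injective for $V'_s$.

Suppose that $i\leq k$ and that $B\Omega^i$ has no cohomology on $V'_s$, as is the case for $i=0$. Then $H^b(V'_s,G\Omega^i)=H^b(V'_s,F_*\Omega^i)$ has the same dimension as $H^b(V'_s,\Omega^i)$, so $C^{-1}$ is bijective for every $b$. By \eqref{eq:G}, $B\Omega^{i+1}$ has no cohomology either. Induction on $i$ gives $(\mathrm{O}_k)$.
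\end{proof}

\section{Appendix: a local cohomology criterion in characteristic zero}

For eh-differentials on a normal variety, the next statement is \cite[Proposition 3.4]{KW25}. It is closely tied to the injectivity theorems of \cite{PSV,Kov,CDO}. We need it for non-normal varieties and for K\"ahler forms, so we give a proof. It cuts down to a point and then follows the argument of \cite{SVV} and \cite[Section 5]{KW24}, which goes back to Kov\'acs.

\begin{proposition}\label{prop:criterion}
Let $X$ be an affine variety of dimension $d$ over $K$, and let $\cA^\bullet$ be $\Omega^\bullet$ or $\Omega^\bullet_{\eh}$. Put $c=\infty$ in the first case and $c=d-k$ in the second. Suppose that $\cA^i_X\cong\DB^i_X$ for $i<k$, and that $H^j_x(\cA^k_X)\to H^j_x(\DB^k_X)$ is injective for all closed points $x$ and all $j\leq c$. Then $\cA^k_X\cong\DB^k_X$.
\end{proposition}

\begin{proof}
Put $Q^i_X=\Cone(\cA^i_X\to\DB^i_X)$ and $Q=Q^k_X$, and let $\gamma_X\colon Q[-1]\to\cA^k_X$ be the connecting map. The injectivity hypothesis says that $\cH^{-j}\bD(\gamma_X)=0$ for $j\leq c$. In this form the statement is insensitive to field extensions, so we may assume that $K=\bC$. We argue by induction on $d$.

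\smallskip\noindent\emph{Step 1: the support of $Q$ is finite.}
Let $d>0$ and let $H$ be a general hyperplane section of $X\subseteq\bA^n$. There is a complex
\begin{equation}\label{eq:conormal}
0\to\cA^{i-1}_H\to\cA^i_X|_H\to\cA^i_H\to0
\end{equation}
which maps to the short exact sequence of \v{C}ech complexes representing \eqref{eq:T1}. If $Q^{i-1}_H=0$, then \eqref{eq:conormal} is exact. Indeed, for eh-forms this is the cohomology sequence of \eqref{eq:T1}. For K\"ahler forms \eqref{eq:conormal} is always right exact, and its first map is injective because $\cH^0(\DB^{i-1}_H)\to\cH^0(\DB^i_X|_H)$ is.

By induction on $i$ we get $Q^i_H\cong Q^i_X|_H$ for all $i\leq k$; in particular $Q^i_H=0$ for $i<k$. Moreover $\gamma_H$ factors through $\gamma_X|_H$, and
\[
\cH^{-j}\bD(\gamma_X|_H)=\big(\cH^{-j-1}\bD(\gamma_X)\big)|_H=0\qquad\text{for }j\leq c-1.
\]
So $H$ satisfies the hypotheses, and $Q|_H=0$ by induction on $d$. Thus $Q$ has finite support. Shrinking $X$, we may assume that the support lies in a single point $x$.

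\smallskip\noindent\emph{Step 2: $\cH^j(Q)=0$ for $j<c$.}
Let $\oX$ be a projective compactification, and let $Q'$ be the cone of $\cA^{\leq k}_{\oX}\to\DB^{\leq k}_{\oX}$, as complexes of sheaves of vector spaces. By GAGA, the surjection in (D2) factors through the cohomology of $\cA^{\leq k}_{\oX}$. So $H^j(\oX,\DB^{\leq k}_{\oX})\to H^j(\oX,Q')$ is zero for all $j$.

Since $Q'|_X\cong Q[-k]$, the complex $Q'$ is supported on $\{x\}\sqcup(\oX\setminus X)$. Hence $H^j_x(Q')\to H^j(\oX,Q')$ is injective, and $H^j_x(\DB^{\leq k}_X)\to H^j_x(Q')$ is zero. Composing with $\DB^k_X[-k]\to\DB^{\leq k}_X$, we see that $H^j_x(\DB^k_X)\to H^j_x(Q)$ is zero for all $j$. Therefore
\[
\gamma_X\colon\cH^j(Q)_x=H^j_x(Q)\to H^{j+1}_x(\cA^k_X)
\]
is injective. By hypothesis it is zero for $j<c$. This proves Step 2, and with it the K\"ahler case.

\smallskip\noindent\emph{Step 3: the remaining degrees in the eh case.}
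Here $Q=\tau^{>0}\DB^k_X$. By Step 2 and (D3), only $\cH^{d-k}(\DB^k_X)$ with $d>k$ is left. By (D1) there is a spectral sequence
\[
E_1^{a,b}=\cH^b(\DB^a_X)^{\rm an}\ \Longrightarrow\ \cH^{a+b}(\bC_X).
\]
The differentials entering $E_r^{k,d-k}$ vanish because $X$ is pre-$(k-1)$-Du Bois. Those leaving it vanish by (D3). So $E_1^{k,d-k}$ is a subquotient of $\cH^d(\bC_X)=0$, and $Q=0$.
\end{proof}

\end{document}
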